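\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vre}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
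\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Dirichlet's theorem and the geometry of numbers]
{Non-improvability of Dirichlet's theorem and the geometry of numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleinbock and Weiss proved that for almost every real $m\times n$ matrix the
multiplicative form of Dirichlet's theorem admits no improvement along a given
set of parameters drifting away from walls. We give a short proof which uses no
ergodic theory. It rests on a count of short vectors and on an explicit family
of lattices which miss the open cube $(-1,1)^{m+n}$ except at the origin. We
also give a direct proof of their theorem on good nonplanar maps, without
appealing to a quantitative nondivergence estimate.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m,n\in\N$, put $k=m+n$, and write $M_{m,n}$ for the real $m\times n$
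matrices, $\lambda$ for Lebesgue measure and $\|\cdot\|$ for the supremum norm.
Let
\[
\fa^+=\{\vt\in\R^k:\ t_1,\dots,t_k>0,\quad t_1+\dots+t_m=t_{m+1}+\dots+t_k\}.
\]
For $Y\in M_{m,n}$ with rows $Y_1,\dots,Y_m$ and for $\vt\in\fa^+$, consider
the system
\begin{equation}\label{eq:system}
\begin{cases}
|Y_i\vq-p_i|<\vre e^{-t_i}, & i=1,\dots,m,\\
|q_j|<\vre e^{t_{m+j}}, & j=1,\dots,n,
\end{cases}
\end{equation}
in the unknowns $\vp\in\Z^m$, $\vq\in\Z^n\sm\{0\}$. By the multiplicative form
of Dirichlet's theorem it is always solvable with $\vre=1$, provided equality is
allowed in the second line. For $0<\vre<1$ and unbounded $\TT\subset\fa^+$, let
$\DI_\vre(\TT)$ be the set of $Y$ such that \eqref{eq:system} is solvable for
all $\vt\in\TT$ of sufficiently large norm.

The study of these sets began with Davenport and Schmidt \cite{DS1,DS2}, who
showed that they are null in the case of equal weights and of a single row or
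column. The general case is due to Kleinbock and Weiss. Following them, put
$\lfloor\vt\rfloor=\min_i t_i$ and say that $\TT$ {\sl drifts away from walls\/}
if $\lfloor\vt\rfloor$ is unbounded on $\TT$.

\begin{thm}[{\cite[Theorem 1.4]{KW}}]\label{thm:main}
If $\TT\subset\fa^+$ drifts away from walls and $0<\vre<1$, then
$\lambda\big(\DI_\vre(\TT)\big)=0$.
\end{thm}

The proofs known to us go through an equidistribution theorem in the space of
lattices. In \cite{KW} that theorem is obtained from Dani's classification of
horospherical invariant measures, the Dani--Margulis nondivergence theorem and
linearization. Kleinbock and Margulis \cite{KM2} gave a second, effective proof.
It combines exponential mixing, the quantitative nondivergence of \cite{KM1} and
a representation-theoretic lemma from \cite{KW}.

Our main purpose is to prove Theorem \ref{thm:main} with none of these tools.
The argument, given in \S\ref{sec:main}, assumes only Mahler's compactness
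criterion and the continuity of translations in $L^1$. Equidistribution is
replaced by Proposition \ref{prop:key}: one diagonal matrix and finitely many
shears suffice to clear the cube $(-\vre,\vre)^k$ of nonzero points of any
lattice from a given compact set. This is proved by writing down a matrix, see
\eqref{eq:Y}.

\medskip

The other diophantine theorem of \cite{KW} concerns $m=1$ and measures on
$M_{1,n}\cong\R^n$ of the form $\vf_*\nu$. Here $\nu$ is a Radon measure on
$\R^d$, and $\vf=(f_1,\dots,f_n)$ is a continuous map from an open subset of
$\R^d$ to $\R^n$. By a {\sl ball\/} we mean an open ball centered in
$\supp\nu$. We write $aB$ for the concentric dilate of $B$ by $a$, and
$\|\varphi\|_B$ for the supremum of $|\varphi|$ on $B\cap\supp\nu$. For an open
set $U$, one says that
\begin{itemize}
\item $\nu$ is {\sl $D$-Federer on $U$\/} if $\nu(3B)\le D\nu(B)$ whenever
$3B\subset U$;
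\item $(\vf,\nu)$ is {\sl $(C,\alpha)$-good on $U$\/} if
\[
\nu\big(\{\x\in B:|\varphi(\x)|<\eta\|\varphi\|_B\}\big)\le C\eta^\alpha\nu(B)
\]
for all balls $B\subset U$, all $\eta>0$ and all linear combinations $\varphi$
of $1,f_1,\dots,f_n$;
\item $(\vf,\nu)$ is {\sl nonplanar on $U$\/} if $1,f_1,\dots,f_n$ are linearly
independent on $B\cap\supp\nu$ for every ball $B\subset U$.
\end{itemize}
When $U$ is not mentioned, the property is required on some neighborhood of
$\nu$-almost every point.

\begin{thm}[{\cite[Theorem 1.5]{KW}}]\label{thm:good}
Given $n\in\N$ and $C,\alpha,D>0$, there is $\vre_0>0$ such that the following
holds. If $\nu$ is $D$-Federer and $(\vf,\nu)$ is $(C,\alpha)$-good and
nonplanar, then $\vf_*\nu\big(\DI_\vre(\TT)\big)=0$ for all $0<\vre<\vre_0$ and
all unbounded $\TT\subset\fa^+$.
\end{thm}

In \cite{KW} this is deduced from the nondivergence estimate
\cite[Theorem 4.3]{KLW}. We prove it directly in \S\ref{sec:good}. The induction
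over coverings which underlies that estimate is replaced by the choice of $n+1$
density points.

\medskip

Several ingredients have earlier sources. The idea of splitting the diagonal
element in two, so that one factor keeps most lattices in a compact set and the
other spreads them out, is taken from \cite{KM2}. Lemma \ref{lem:count} is a
classical count going back to Khintchine, cf.\ \cite[Chapter V, \S7]{C1}. For a
single row or column, a statement equivalent to the existence of $Y$ in
Lemma~\ref{lem:explicit} was proved by Shah \cite[\S2]{Sh}, who used it together
with an equidistribution theorem. Lemma \ref{lem:dense} is in the spirit of the
lattice approximation theorems of Davenport \cite{D} and Lekkerkerker \cite{L};
for related density results with equal weights see \cite{DS2,Sc}. The use of
flags in \S\ref{sec:good} comes from the nondivergence method of
\cite{M,KM1,KLW}, and the computation in Lemma \ref{lem:start} is that of
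\cite{KM1} and \cite[\S3.3]{KW}. Everything needed from these papers is proved
below.

\section{Theorem \ref{thm:main} and stepped lattices}\label{sec:main}

\subsection{Passing to lattices}\label{sec:corr}
Let $G=\SL_k(\R)$, and let $X=G/\SL_k(\Z)$ be the space of unimodular lattices
in $\R^k$. Denote by $K_\vre$ the set of lattices in $X$ with no nonzero vector
of norm less than $\vre$. It is compact by Mahler's criterion
\cite[Chapter V]{C2}. Put
\[
\tau(Y)=\begin{pmatrix}I_m&Y\\0&I_n\end{pmatrix},\qquad
g_\vt=\diag(e^{t_1},\dots,e^{t_m},e^{-t_{m+1}},\dots,e^{-t_k}).
\]
If $(\vp,\vq)$ solves \eqref{eq:system}, then $g_\vt\tau(Y)$ maps $(-\vp,\vq)$ to
a vector of norm less than $\vre$. So for any sequence $\vt^{(r)}\in\TT$ with
$\|\vt^{(r)}\|\to\infty$, the set $\DI_\vre(\TT)$ is covered by the countably
many Borel sets
\begin{equation}\label{eq:tail}
\{Y:\ g_{\vt^{(r)}}\tau(Y)\Z^k\notin K_\vre\ \text{ for all }r\ge r_0\},
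\qquad r_0\in\N.
\end{equation}
In both theorems it is enough to show, for one such sequence, that these sets
are null.

\subsection{Counting short vectors}

\begin{lem}\label{lem:count}
For $\vt\in\fa^+$ and $0<\delta\le1/2$,
\[
\lambda\big(\{Y\in[0,1)^{mn}:\ g_\vt\tau(Y)\Z^k\notin K_\delta\}\big)
\le 2^k\delta^m .
\]
\end{lem}

\begin{proof}
A nonzero vector of norm less than $\delta$ comes from a pair $(\vp,\vq)$ with
$\vq\ne0$, because $e^{t_i}>1$. It therefore gives a solution of
\eqref{eq:system} with $\delta$ in place of $\vre$. Put $T=t_1+\dots+t_m$. The
number of possible $\vq$ is at most
$\prod_j(2\delta e^{t_{m+j}}+1)\le2^ne^T$. For each $\vq\neq0$ the point $Y\vq$
is uniformly distributed modulo $\Z^m$, so the corresponding $Y$ form a set of
measure $(2\delta)^me^{-T}$.
\end{proof}

\subsection{An explicit construction}
Call a lattice in $X$ {\sl stepped\/} if the first nonzero coordinate of each of
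its nonzero vectors is an integer, and let $\cS$ be the set of stepped lattices.
Clearly $\cS\subset K_1$. A lower triangular unipotent matrix does not change
the first nonzero coordinate of a vector, so it preserves $\cS$.

\begin{lem}\label{lem:explicit}
Let $P_1,\dots,P_m,Q_1,\dots,Q_n$ be positive integers such that
$P_1\cdots P_m=Q_1\cdots Q_n$, and define $Y=(y_{ij})\in M_{m,n}$ by
\begin{equation}\label{eq:Y}
y_{ij}=\frac{Q_1\cdots Q_{j-1}}{P_1\cdots P_i}.
\end{equation}
Then $\diag(P_1,\dots,P_m,Q_1^{-1},\dots,Q_n^{-1})\,\tau(Y)\Z^k$ is stepped.
\end{lem}

\begin{proof}
Given $(\vp,\vq)\in\Z^k$, put $\sigma=\sum_jq_jQ_1\cdots Q_{j-1}$. The
corresponding lattice vector has coordinates
\[
v_i=P_ip_i+\frac{\sigma}{P_1\cdots P_{i-1}}\quad(i\le m),\qquad
v_{m+j}=\frac{q_j}{Q_j}\quad(j\le n).
\]
Thus $v_1\in\Z$. If $i\le m$ and $v_i=0$, then $P_1\cdots P_i$ divides $\sigma$.
For $i<m$ this gives $v_{i+1}\in\Z$. For $i=m$ it says that $Q_1\cdots Q_n$
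divides $\sigma$. If in addition $q_1=\dots=q_{j-1}=0$, then reducing $\sigma$
modulo $Q_1\cdots Q_j$ shows that $Q_j$ divides $q_j$, that is,
$v_{m+j}\in\Z$.
\end{proof}

From now on $N$ runs through the factorials $1!,2!,3!,\dots$, and
\[
a_N=\diag\big(\underbrace{N,\dots,N}_{m-1},\,N^{mn-m+1},\,
\underbrace{N^{-m},\dots,N^{-m}}_{n}\big)\in G.
\]

\begin{lem}\label{lem:dense}
Every nonempty open subset of $X$ meets $a_N^{-1}\cS$ for all large $N$.
\end{lem}

\begin{proof}
Since $\SL_k(\Q)$ is dense in $G$, the open set contains a lattice $b\Z^k$ with
$b\in\SL_k(\Q)$. After integral column operations we may assume that $b$ is
lower triangular with positive diagonal. Write $b=u\Delta$, with $u$ lower
triangular unipotent and $\Delta$ diagonal. A large factorial clears all
denominators, so for large $N$
\[
a_N\Delta=\diag(P_1,\dots,P_m,Q_1^{-1},\dots,Q_n^{-1})
\]
with $P_i,Q_j$ as in Lemma \ref{lem:explicit}. Let $Y_N$ be the matrix
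\eqref{eq:Y}. Then
\[
a_N\,b\,\tau(Y_N)\Z^k=(a_Nua_N^{-1})\,a_N\Delta\,\tau(Y_N)\Z^k\in\cS.
\]

The $(i,j)$ entry of $Y_N$ is a fixed rational number times $N^{m(j-1)-i}$ if
$i<m$, and times $N^{m(j-1)-mn}$ if $i=m$. None of these exponents is zero. An
entry with a negative exponent tends to $0$, and an entry with a positive
exponent is an integer for large $N$. Hence $Y_N\to0$ modulo integer matrices,
and $b\,\tau(Y_N)\Z^k\to b\Z^k$.
\end{proof}

\subsection{Moving a compact set into $K_\vre$}

\begin{prop}\label{prop:key}
Let $K\subset X$ be compact and let $0<\vre<1$. There are $N$ and a finite set
$\cZ\subset M_{m,n}$ such that for every $\Lambda\in K$ one has
$a_N\tau(Z)\Lambda\in K_\vre$ for some $Z\in\cZ$.
\end{prop}

\begin{proof}
By Gaussian elimination, every $g\in G$ close to the identity $I$ is the product
of an upper triangular matrix and a lower triangular unipotent matrix, in this
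order, both close to $I$. The upper right $m\times n$ block of the first factor
can be cleared by multiplying on the left by some $\tau(Z)$. So $I$ has a
neighborhood $\Omega$ in which every $g$ satisfies
\[
\tau(Z)g=Ru\quad\text{for some }Z\in M_{m,n},
\]
where $u$ is lower triangular unipotent, $R$ is upper triangular with zero upper
right block, and all entries of $R-I$ are less than $(1-\vre)/k$ in absolute
value. The diagonal entries of $a_N$ are nondecreasing within each of the two
blocks. Therefore the entries of $a_NRa_N^{-1}-I$ obey the same bound, and
\begin{equation}\label{eq:R}
\|a_NRa_N^{-1}\vv\|>\vre\|\vv\|\qquad\text{for all $N$ and all }\vv\ne0.
\end{equation}

Take an open neighborhood $\Omega_1$ of $I$ with
$\Omega_1\Omega_1^{-1}\subset\Omega$, and cover $K$ by finitely many sets
$\Omega_1\Lambda_i$. By Lemma \ref{lem:dense} we can fix $N$ such that all of
them meet $a_N^{-1}\cS$. Then every $\Lambda\in K$ can be written as $g\Lambda'$
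with $g\in\Omega$ and $a_N\Lambda'\in\cS$. With $Z,R,u$ as above,
\[
a_N\tau(Z)\Lambda=(a_NRa_N^{-1})\,(a_Nua_N^{-1})\,a_N\Lambda'
\in(a_NRa_N^{-1})\,\cS.
\]
By \eqref{eq:R}, all nonzero vectors of this lattice have norm greater than
$\vre$. For fixed $Z$ this is an open condition on $\Lambda$, so finitely many
$Z$ serve all of $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Choose $\vt^{(r)}\in\TT$ with $\lfloor\vt^{(r)}\rfloor\to\infty$, and suppose
that one of the sets \eqref{eq:tail} has positive measure. That set is invariant
under integer translations, so its intersection $E$ with $[0,1)^{mn}$ has
positive measure too. Fix $0<\delta\le1/2$ with $2^k\delta^m<\lambda(E)$, and
take $N$ and $\cZ$ from Proposition \ref{prop:key} with $K=K_\delta$.

Let $\vt=\vt^{(r)}$ with $r$ large. Then $g_\vt=a_Ng_\vs$, where $\vs\in\fa^+$
and $\lfloor\vs\rfloor\to\infty$ as $r\to\infty$. For $Z=(z_{ij})\in\cZ$ we have
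\[
\tau(Z)g_\vs=g_\vs\tau(Z_\vs),\qquad\text{where }
Z_\vs=\big(e^{-s_i-s_{m+j}}z_{ij}\big)\to0.
\]
Since $\cZ$ is finite and translations are continuous in $L^1$, the measure of
\[
\{Y\in E:\ Y+Z_\vs\in E\ \text{ for all }Z\in\cZ\}
\]
tends to $\lambda(E)$. By Lemma \ref{lem:count}, for large $r$ this set contains
a matrix $Y$ with $g_\vs\tau(Y)\Z^k\in K_\delta$. Then for some $Z\in\cZ$
\[
g_\vt\tau(Y+Z_\vs)\Z^k=a_N\tau(Z)\,g_\vs\tau(Y)\Z^k\in K_\vre,
\]
which contradicts $Y+Z_\vs\in E$. \qed

\section{Theorem \ref{thm:good} and density points}\label{sec:good}

This section uses only \S\ref{sec:corr} from the previous one. Here $m=1$ and
$k=n+1$. We number coordinates from $0$ to $n$, so that
$\|\vt\|=t_0=t_1+\dots+t_n$ for $\vt\in\fa^+$. Almost all of the domain of $\vf$
is covered by countably many open sets on which $\vf$ is bounded and all three
hypotheses of Theorem \ref{thm:good} hold. It suffices to work in one such set
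$U$. We may assume that $D\ge1$. Fix $0<c<1$ with
\[
C(2^kc)^\alpha<\frac1{2nD},\qquad\text{and put}\quad
\vre_0=\frac{c^{2n+1}}{\sqrt k}.
\]

\subsection{Covolumes}
Let $\WW$ be the set of rational subspaces of $\R^k$ other than $\{0\}$ and
$\R^k$. For $V\in\WW$ let $\vw_V$ be the exterior product of a basis of
$V\cap\Z^k$. Given $\vt\in\fa^+$, put
\[
h(\x)=g_\vt\tau\big(\vf(\x)\big),\qquad \ell_V(\x)=|h(\x)\vw_V|,
\]
where $|\cdot|$ is the Euclidean norm on the exterior algebra. For $V=\{0\}$ and
$V=\R^k$ the same formula gives $\ell_V\equiv1$.

\begin{lem}\label{lem:good}
For all $\vt\in\fa^+$, all $V\in\WW$ and all balls $B\subset U$:
\begin{itemize}
\item[(a)] $\nu\big(\{\x\in B:\ell_V(\x)<c\|\ell_V\|_B\}\big)<\nu(B)/(2nD)$;
\item[(b)] if $3B\subset U$, then $\|\ell_V\|_{3B}\le c^{-1}\|\ell_V\|_B$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:start}
Let $B\subset U$ be a ball. If $\|\vt\|$ is large enough, then
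$\|\ell_V\|_B\ge1$ for all $V\in\WW$.
\end{lem}

\begin{proof}[Proof of both lemmas]
Write $\vw_V=\sum_Ja_J\,\ve_0\wedge\ve_J+\sum_Ib_I\,\ve_I$, where
$I,J\subset\{1,\dots,n\}$, the $\ve_I$ are the exterior products of standard
basis vectors, and $a_J,b_I\in\Z$. The matrix $\tau(\y)$ fixes $\ve_0$ and adds
$y_i\ve_0$ to $\ve_i$. Hence the $\ve_I$-coordinates of $h(\x)\vw_V$ are
constant, and its $\ve_0\wedge\ve_J$-coordinate is
\begin{equation}\label{eq:coord}
\exp\Big(\sum_{i\notin J}t_i\Big)
\Big(a_J+\sum_{i\notin J}\pm\, b_{J\cup\{i\}}f_i(\x)\Big),
\end{equation}
with both sums taken over $i\in\{1,\dots,n\}\sm J$.

In particular every coordinate is a linear combination of $1,f_1,\dots,f_n$. One
of them, say $\varphi$, satisfies $\|\ell_V\|_B\le2^k\|\varphi\|_B$. The set in
(a) lies in $\{\x\in B:|\varphi(\x)|<2^kc\|\varphi\|_B\}$, so (a) follows from
the choice of $c$. Since $\nu(B)\ge\nu(3B)/D$, part (a) applied to $3B$ gives a
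point of $B\cap\supp\nu$ at which $\ell_V\ge c\|\ell_V\|_{3B}$. This is (b).

We turn to Lemma \ref{lem:start}. If all $b_I$ vanish, then some $a_J\ne0$, and
$\ell_V\ge1$ by \eqref{eq:coord}. Suppose that $b_I\ne0$, and choose $l\ge1$
with $t_l\ge\|\vt\|/n$. Form $J$ by deleting one element of $I$, namely $l$ if
$l\in I$. Then $l\notin J$, so the first factor in \eqref{eq:coord} is at least
$e^{\|\vt\|/n}$. The second factor is a nontrivial integer combination of
$1,f_1,\dots,f_n$. By nonplanarity, $\|c_0+\sum c_if_i\|_B$ defines a norm on
$\R^{n+1}$, so it is at least some $\kappa=\kappa(B)>0$ on $\Z^{n+1}\sm\{0\}$.
Thus $\|\ell_V\|_B\ge\kappa e^{\|\vt\|/n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:good}}
Suppose that the conclusion fails for some $\vre<\vre_0$. By \S\ref{sec:corr}
there is a Borel set $E\subset U\cap\supp\nu$ of positive measure, and there are
$\vt$ of arbitrarily large norm, such that
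\begin{equation}\label{eq:short}
\text{for each $\x\in E$ some }\vv\in\Z^k\sm\{0\}\text{ has }
|h(\x)\vv|<c^{2n+1}.
\end{equation}
The density theorem for Radon measures \cite[Corollary 2.14]{Mat} states that
$\nu\big(A\cap B(\x,r)\big)/\nu\big(B(\x,r)\big)\to1$ as $r\to0$, for almost
every point $\x$ of a Borel set $A$. Applying it $n$ times, we find Borel sets
$E=E_n\supset\dots\supset E_0$ of positive measure and $\rho>0$ such that
\begin{equation}\label{eq:density}
3B\subset U\quad\text{and}\quad\nu(E_{j+1}\cap B)\ge\nu(B)/2
\end{equation}
for every $j<n$ and every ball $B$ of radius at most $\rho$ centered in $E_j$.
Choose $\x_0\in E_0$ and put $B_0=B(\x_0,2^{-n}\rho)$. Fix $\vt$ which satisfies
\eqref{eq:short} and is large enough for Lemma \ref{lem:start} to apply to
$B_0$.

A {\sl flag\/} is a subset $\FF$ of $\WW$ totally ordered by inclusion. We say
that $W\in\WW\sm\FF$ {\sl extends\/} $\FF$ if $\FF\cup\{W\}$ is a flag. For
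$j=0,\dots,n$ we will construct a flag $\FF_j$ with $j$ elements and a ball
$B_j\subset U$, of radius at most $2^{j-n}\rho$ and with center $\x_j\in E_j$,
such that
\begin{itemize}
\item[(i)] $\ell_V(\x_j)\ge c^j$ and $\|\ell_V\|_{B_j}\le c^{-j-1}$ for all
$V\in\FF_j$;
\item[(ii)] $\|\ell_W\|_{B_j}\ge1$ for all $W$ extending $\FF_j$.
\end{itemize}
For $j=0$ we take $\FF_0=\varnothing$.

First observe that (i) implies
\begin{equation}\label{eq:extend}
\ell_W(\x_j)<1\quad\text{for some $W$ extending }\FF_j.
\end{equation}
Indeed, take $\vv$ from \eqref{eq:short} for $\x_j$. Let $V\subset V'$ be the
consecutive members of $\FF_j\cup\big\{\{0\},\R^k\big\}$ with $\vv\in V'\sm V$,
and put $W=V+\R\vv$. Since $\vw_V\wedge\vv$ is a nonzero integer multiple of
$\vw_W$,
\[
\ell_W(\x_j)\le\ell_V(\x_j)\,|h(\x_j)\vv|<c^{-n-1}c^{2n+1}=c^n
\le\ell_{V'}(\x_j).
\]
So $V\subsetneq W\subsetneq V'$, and \eqref{eq:extend} follows.

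Now suppose that $\FF_j$ and $B_j$ have been constructed and $j<n$. By
\eqref{eq:extend} and continuity, (ii) fails for $3^{-i}B_j$ when $i$ is large.
Hence there is a ball $B=3^{-i}B_j$, $i\ge0$, such that (ii) holds for $B$ and
fails for $\frac13B$. Pick $W$ extending $\FF_j$ with
$\|\ell_W\|_{\frac13B}<1$, and put $\FF_{j+1}=\FF_j\cup\{W\}$. Then
\begin{equation}\label{eq:bounds}
\|\ell_V\|_B\ge c^j\quad\text{and}\quad\|\ell_V\|_{3B}\le c^{-j-2}
\qquad\text{for all }V\in\FF_{j+1}.
\end{equation}
For $V\in\FF_j$ this follows from (i) and Lemma \ref{lem:good}(b). For $V=W$ it
follows from (ii) for $B$ and two applications of Lemma \ref{lem:good}(b).

By Lemma \ref{lem:good}(a), the points of $B$ at which $\ell_V<c\|\ell_V\|_B$
for some $V\in\FF_{j+1}$ form a set of measure less than $\nu(B)/2$. By
\eqref{eq:density} we can choose $\x_{j+1}\in E_{j+1}\cap B$ outside this set.
Let $B_{j+1}$ be the ball centered at $\x_{j+1}$ whose radius is twice that of
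$B$, so that $B\subset B_{j+1}\subset3B$. Then (i) for $j+1$ follows from
\eqref{eq:bounds}. Condition (ii) for $j+1$ holds because $B_{j+1}\supset B$ and
every subspace extending $\FF_{j+1}$ also extends $\FF_j$.

This completes the construction. The flag $\FF_n$ has $k-1$ elements, so nothing
extends it. This contradicts \eqref{eq:extend} for $j=n$. \qed

\section{An example and remarks}

\subsection{The choice of $a_N$}
Let $m=n=2$, and take $b=I$ in the proof of Lemma \ref{lem:dense}. Then
\[
a_N=\diag(N,N^3,N^{-2},N^{-2}),\qquad
Y_N=\begin{pmatrix}N^{-1}&N\\N^{-4}&N^{-2}\end{pmatrix}.
\]
Had we used equal weights, the entry $y_{12}=Q_1/P_1$ would be independent of
$N$, and for general $b$ it would not be an integer. The uneven exponents in
$a_N$ serve only to prevent this.

\subsection{The drift condition}
The hypothesis on $\TT$ enters only in \S\ref{sec:proof}, where it ensures that
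$\vs\in\fa^+$ and $Z_\vs\to0$. It cannot be weakened to unboundedness; see
\cite[\S4.4]{KW} and \cite{Sh}.

\subsection{Equidistribution}
The methods of \cite{KW} and \cite{KM2} also give the limiting distribution of
the lattices $g_\vt\tau(Y)\Z^k$, which has other applications. Our argument does
not recover it, and shows that Theorem \ref{thm:main} does not require it.

\end{document}
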